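\documentclass[11pt]{amsart}
\usepackage[margin=1.15in]{geometry}
\usepackage{amsmath,amssymb,amsthm,graphicx}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}

\newcommand{\tn}{\otimes}
\newcommand{\pr}{\mathbin{\rotatebox[origin=c]{180}{\textup{\&}}}}
\newcommand{\bigtn}{\mathop{\textstyle\bigotimes}}
\newcommand{\bigpr}{\mathop{\rotatebox[origin=c]{180}{\Large\textup{\&}}}}
\newcommand{\itn}[1]{[\![#1]\!]}
\newcommand{\cov}[1]{\langle#1\rangle}

\title[Proof equivalence in MLL at depth two]{Proof equivalence in MLL is PSPACE-complete\\ at depth two, and for one repeated formula}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Two proofs of multiplicative linear logic (MLL) are equivalent when permuting inferences turns one into the other. Heijltjes and Houston showed that this relation is PSPACE-complete, using unit-only formulae of unbounded size in which tensor and par alternate to depth four. We show that depth two suffices. This is optimal unless $\mathrm P=\mathrm{PSPACE}$, since depth one is decidable in polynomial time. We also show that large formulae are unnecessary: there are a fixed sequent $\Delta$ and a fixed formula $A$, unit-only and of depth three, such that the problem is PSPACE-complete for the sequents $\Delta,A,\dots,A$. The second reduction has linear size. It follows, without complexity assumptions, that equivalence for sequents of size $n$ cannot be decided in space $o(n)$, while space $O(n\log n)$ is enough, and that equivalent proof nets may be $2^{\Omega(n)}$ rewirings apart.
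\end{abstract}

\maketitle

\section{Introduction}

A sequent calculus proof lists its inferences in an order that is largely accidental. Proof nets \cite{Gir87,DR89} were designed to forget this order, and for multiplicative linear logic (MLL) without units they do so exactly. Once the units are admitted, each $\bot$ has to be tied to the rest of the net by a \emph{jump}, and permutations of inferences reappear as the freedom to \emph{rewire} jumps one at a time \cite{BCST96,Hug12}. Equivalence of proofs, which is the word problem for star-autonomous categories, thereby becomes a reachability problem. Heijltjes and Houston \cite{HH16} proved it PSPACE-complete, already for formulae built from the units alone. Unless $\mathrm P=\mathrm{PSPACE}$, this excludes canonical proof nets computable in polynomial time.

Later work has identified settings where equivalence is easy. Bagnol \cite{Bag17} placed the unit-free multiplicative--additive problem in logarithmic space. Di Donna and Tortora de Falco \cite{DT25} characterised equivalence in a fragment that restricts occurrences of $\bot$ under a tensor. Acclavio, Heijltjes and Hughes \cite{AHH26} gave canonical nets for intuitionistic MLL with units.

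To our knowledge the lower bound itself has not been sharpened, and it leaves open how simple the hard sequents can be. In the encoding of \cite{HH16}, tensor and par alternate to depth four, whereas the same paper solves depth one by a parity test. The formulae grow with the instance, and their total size is cubic in that of the bounded-degree graph they encode. With atoms, one could cut a large formula into small pieces held together by axiom links. With units alone there is no such device, since a link imitated by jumps can itself be rewired.

We first close the gap in depth: unit-only proof equivalence is PSPACE-complete at depth two (Theorem~\ref{thm:depth}). Only one formula of a hard sequent contains a par. The complexity of the problem is thus determined at every depth.

We then remove the growth of the formulae. For one fixed sequent $\Delta$ and one fixed formula $A$, of depth three, equivalence is PSPACE-complete on the sequents $\Delta,A,\dots,A$ (Theorem~\ref{thm:fixed}). In categorical terms, the free star-autonomous category on no generators has objects $X$ and $Y$ for which equality of maps $X^{\tn n}\to Y$ is PSPACE-complete. Here the sequent carries no information beyond its length, so the hardness owes nothing to that of proof search. The reduction has linear size, and it fixes the space complexity of MLL proof equivalence to within a logarithmic factor (Corollary~\ref{cor:space}).

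Both proofs go through \emph{bin covering}: items are moved one at a time between bins, and no bin may fall below its demand. We do not try to stop items from entering the wrong bins. Instead we inspect a run only when a largest item moves. At those moments every bin is filled exactly, and exactness forces the arrangement to encode a valid state. For the second theorem, the copies of $A$ are plugged into one another by more jumps than the movable items can replace.

Several ingredients are borrowed. Numbers are represented by units as in \cite{HH16}, which builds on \cite{Kan92,LW94}. We also use the parity invariant of \cite{HH16} and its analysis of par-free sequents. The problem we reduce from is Wrochna's word reconfiguration \cite{Wro18}. A large item that can move only after spare capacity has been gathered appears in the NP-hardness proof for repacking by Kam, Kamali, Miller and Nishimura \cite{KKMN24}; see also \cite{ID14}.

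\section{MLL}

Throughout, formulae are \emph{unit-only}: they are built from $1$ and $\bot$ by tensor $(\tn)$ and par $(\pr)$. A sequent is a multiset of formulae, whose units and connectives carry distinct names. Proofs are built with the rules
\[
\frac{}{\;1\;}\qquad\quad
\frac{\Gamma}{\Gamma,\bot}\qquad\quad
\frac{\Gamma,A,B}{\Gamma,A\pr B}\qquad\quad
\frac{\Gamma,A\qquad\Delta,B}{\Gamma,\Delta,A\tn B}\;.
\]
The \emph{size} of a sequent is its number of units and binary connectives, which is the number of inferences in any of its proofs.

\begin{defi}
Two proofs are \emph{equivalent} if they are related by a series of permutations of adjacent independent inferences, as listed in \cite[Section 2]{HH16}. \emph{MLL proof equivalence} asks whether this holds of two given proofs.
\end{defi}

Connectives are taken up to associativity, so a tensor or par may have many \emph{arguments}. We write $A^k$ for $k$ copies of $A$, and $\bigtn\Gamma$ and $\bigpr\Gamma$ for the tensor and the par of the formulae of $\Gamma$. Occurrences of $1$ are called \emph{ones}.

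\begin{defi}
A unit has \emph{depth} $0$. The depth of a maximal tensor or par exceeds the greatest depth of its arguments by one. The depth of a sequent is the greatest depth of its formulae, after outermost pars have been replaced by commas.
\end{defi}

\section{Proof nets}

A \emph{linking} for a sequent gives each $\bot$ an edge, its \emph{jump}, to a one. A \emph{switching} selects an argument of each par. Its \emph{switching graph} consists of the formula trees and the jumps, with each par keeping only the edge to its selected argument and the edge to its parent. A linking is a \emph{proof net} if all its switching graphs are trees.

\subsection{Rewiring}

A \emph{rewiring} passes from one net to another by changing the target of a single jump. Nets related by a series of rewirings are \emph{equivalent}, written $\ell\sim\ell'$. A proof \emph{translates} to a linking by letting each $\bot$ jump to any one in the premise of its inference.

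\begin{prop}[\cite{Hug12}; see {\cite[Section 3]{HH16}}]\label{prop:nets}
The translations of proofs are exactly the proof nets. Two proofs are equivalent if and only if their translations are.
\end{prop}

In the sequents we construct, every $\bot$ is an argument of a tensor. We contract the edge between them, so that a jump is an edge from a tensor to a one. Counting vertices and edges gives the following.

\begin{lem}\label{lem:count}
Tensors with $s_1+1,\dots,s_k+1$ jumps can form a tree with a set of $N$ ones if and only if $N=1+s_1+\dots+s_k$.
\end{lem}

Such a tree is provided by a \emph{star}: the first jumps of all the tensors share a target, and every other jump has a target to itself.

\subsection{Parity}

We use the parity invariant of \cite[Section 5.2]{HH16} in the form of a determinant. For a given sequent, fix a switching, a root vertex, and orderings of the vertices and edges, where a jump is named by its $\bot$. Orient each edge from the connective towards its argument or target. The \emph{sign} of a net is the determinant of the incidence matrix of its switching graph, with the row of the root removed. As the graph is a tree, the determinant has a single non-zero term, which matches each vertex with the edge to its parent. Hence the sign is $\pm1$ and is computable in logarithmic space.

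If a jump is rewired from $u$ to $u'$, then $u$ and $u'$ are joined by a path avoiding that jump. Its column changes by a linear combination of other columns, so equivalent nets have the same sign. An \emph{exchange} swaps the targets of two jumps of one tensor. It preserves being a net, and it reverses the sign, since it swaps two columns.

\begin{prop}\label{prop:two}
Let a sequent consist of ones and at least two formulae $\bigtn\bot^{k}$, each with $k\geq2$. Let $\ell,\ell'$ be nets for it, and let $\ell''$ be obtained from $\ell'$ by any exchange. Then $\ell\sim\ell'$ or $\ell\sim\ell''$.
\end{prop}

\begin{proof}
Such a sequent has at most two equivalence classes of nets \cite[Section 5.3]{HH16}, and $\ell'$ and $\ell''$ have different signs.
\end{proof}

As observed in \cite[Section 5.3]{HH16}, this settles depth one. The unit laws reduce such a sequent to ones and formulae $\bigtn\bot^k$ with $k\geq 2$. With at most one tensor no rewiring is possible, and otherwise the sign decides equivalence. So depth one is in polynomial time.

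\section{Word reconfiguration}

Let $H$ be a finite directed graph, whose vertices we call \emph{letters}. An \emph{$H$-word} is a sequence of letters in which consecutive letters form an arc. We write $w\sim w'$ if $w$ can be turned into $w'$ by changing one letter at a time, passing through $H$-words only.

Wrochna \cite{Wro18} showed that this relation is PSPACE-complete for a fixed $H$, using the reversibility argument of \cite{LP82}. We need to control the length of the words, and so we repeat his construction with small changes.

\begin{prop}[after \cite{Wro18}]\label{prop:words}
There is a graph $H$ without loops such that:
\begin{enumerate}
\item every language decidable in deterministic linear space reduces to equivalence of $H$-words in logarithmic space, with an input $x$ giving words of length $O(|x|)$;
\item for every $k$ there are equivalent $H$-words of length $O(k)$ that are at least $2^k$ changes apart.
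\end{enumerate}
In particular, by padding, equivalence of $H$-words is PSPACE-hard.
\end{prop}

\begin{proof}
Fix a deterministic one-tape universal machine. Given a linear-space machine $M$ and an input $x$, we start it on a tape of length $O(|x|)$, padded so that it stays away from both ends. We may assume that it takes at least as many steps as $M$, and that it reaches a prescribed halting configuration just when $M$ accepts.

Write a configuration as a string in which the scanned symbol $a$ is replaced by $(q,a)$, where $q$ is the state. Suppose that the instruction $\iota$ for $(q,a)$ writes $a'$, moves right, and enters $q'$. We split it into the following rules, for all tape symbols $b,c$:
\[
(q,a)\,b\,c\to(q,a)(\iota,b)\,c,\qquad
c\,(q,a)(\iota,b)\to c\,a'(\iota,b),\qquad
a'(\iota,b)\,c\to a'(q',b)\,c.
\]
Left moves have the mirrored rules. Call a string \emph{legal} if it consists of tape symbols apart from one factor $(q,a)$, $(q,a)(\iota,b)$ or $a'(\iota,b)$ as above, or the mirrored factor for a left move. The rules and their inverses preserve legality, and at most one rule applies to a legal string. So the component of a halting configuration is a tree directed towards it. Allowing inverse rules neither creates a route to that configuration nor shortens one.

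Let $\Lambda$ be the alphabet of these strings. Every rule has the form $\rho\colon xyz\to xy'z$. The letters of $H$ are two markers $\triangleright,\triangleleft$, the rules, and the pairs in $(\Lambda\cup\{\triangleright\})\times(\Lambda\cup\{\triangleleft\})$. The arcs are all those of the forms
\[
\triangleright\to(\triangleright,y),\qquad (x,y)\to(y,z),\qquad (x,\triangleleft)\to\triangleleft,
\]
and, for each rule $\rho\colon xyz\to xy'z$ and each $t$,
\[
(x,y)\to\rho,\qquad (x,y')\to\rho,\qquad \rho\to(z,t).
\]
Represent $x_1\dots x_k$ by $\triangleright(\triangleright,x_1)(x_1,x_2)\dots(x_k,\triangleleft)\triangleleft$. A rule is applied in three changes: $(y,z)$ becomes $\rho$, then $(x,y)$ becomes $(x,y')$, and then $\rho$ becomes $(y',z)$.

Conversely, under single changes the first two letters keep the form $\triangleright(\triangleright,\cdot)$, as each forces the other, and likewise for the last two. No two rules are adjacent, so every symbol of the string can still be read from one of the two positions that record it. A change can affect this reading only if it alters a pair next to a rule $\rho$. A pair following $\rho$ must begin with $z$, and a pair preceding $\rho$ must be $(x,y)$ or $(x,y')$. Hence one change performs at most one rule or inverse rule.

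This gives (1), and taking a binary counter for $M$ gives (2). To remove loops, take the product of $H$ with a directed cycle of length two. The new components of the letters cannot change in a word of length at least two.
\end{proof}

We fix this $H$, with letters $\Sigma=\{1,\dots,m\}$, where $m\geq2$.

\section{Encoding words by numerical constraints}

In this section we reduce word reconfiguration to a problem about numbers. No logic is involved yet.

\begin{defi}
A \emph{system} consists of finitely many \emph{items} and \emph{bins}. An item $y$ has an integer \emph{size} $s(y)\geq1$, a bin $B$ has an integer \emph{demand} $d(B)\geq1$, and each item and bin has a \emph{level} in $\mathbb N$.

An \emph{assignment} is a partial map from items to bins that sends no item to a bin of lower level. Unassigned items are \emph{idle}, and the \emph{load} of a bin is the total size of its items. A \emph{cover} is an assignment in which every load is at least the demand. A \emph{move} passes between two covers that differ at one item. Covers related by a series of moves are \emph{equivalent} $(\sim)$.
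\end{defi}

The \emph{slack} $p$ is the total size minus the total demand. In any cover it is a sum of non-negative terms:
\begin{equation}\label{eq:slack}
p=\sum_{y\text{ idle}}s(y)+\sum_B\bigl(\mathrm{load}(B)-d(B)\bigr).
\end{equation}
So if an item of size $p$ is idle, all other items are assigned and every load equals the demand. A cover is \emph{tight} if an item of size $p$ and level $0$ is idle. A move between two bins can always be split in two, with the item idle in between.

\subsection{Schemes}

We first encode words statically, by exact packings.

\begin{defi}\label{def:scheme}
A \emph{scheme} for length $n$ is a system, with demands written $r(B)$, together with an integer $\delta\geq1$ and distinct bins $B_{i,a}$ for $1\leq i\leq n$ and $a\in\Sigma$. These bins are the \emph{letter bins}, and those of one position $i$ share a level.

For a set $z$ of letter bins, a \emph{$z$-packing} is a total assignment with load $r(B)-\delta$ for $B\in z$, and load $r(B)$ for every other bin. For a word $w$, put $z_w=\{B_{i,w_i}\mid1\leq i\leq n\}$. We require the following.
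\begin{enumerate}
\item[(S1)] If $|z|=n$ and a $z$-packing exists, then $z=z_w$ for an $H$-word $w$.
\item[(S2)] Each $H$-word $w$ of length $n$ has a chosen $z_w$-packing $\pi_w$. If $w$ and $w'$ differ only at position $i$, there is a set of at most five bins outside which $\pi_w$ and $\pi_{w'}$ give every bin the same items. This set contains $B_{i,w_i}$ and $B_{i,w'_i}$, and no bin of lower level than these.
\end{enumerate}
\end{defi}

We give two schemes. The first distinguishes positions by sizes, and the second by levels. Both are computable in logarithmic space, as are their packings $\pi_w$.

\begin{lem}\label{lem:flat}
For each $n$ there is a scheme in which all levels are $0$ and all numbers are bounded by a polynomial in $n$.
\end{lem}

\begin{proof}
As in \cite{Wro18}, form a graph on the pairs $(i,a)$. Join $(i,a)$ to $(i,b)$ when $a\neq b$, and to $(i+1,b)$ when $ab$ is not an arc of $H$. The independent sets of size $n$ correspond to the $H$-words, and every degree is at most the constant $D=3m$. Number the edges $1,\dots,E$, and put
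\[
M=E^{D+1}+1,\qquad \eta_e=\sum_{j=0}^De^jM^j,\qquad \delta=1+\sum_e\eta_e.
\]
Each edge $e$ gives an item of size $\eta_e$. Each vertex $v$ gives a letter bin with $r(B_v)=\delta+\sum_{e\ni v}\eta_e$, and a \emph{filler} item of size $r(B_v)$. One further bin $G$ has $r(G)=n\delta+\sum_e\eta_e$.

In a $z$-packing, a bin $B_v\in z$ has load $\sum_{e\ni v}\eta_e<\delta$, so it holds edge items only. Sums of distinct $\eta_e$ have no carries in base $M$. The edges in $B_v$ and the edges at $v$ therefore have the same $j$-th power sums for $0\leq j\leq D$. The two sets thus have the same cardinality, at most $D$, and by Newton's identities they coincide. Since each edge has only one item, $z$ is independent. This proves (S1).

For $\pi_w$, give each bin of $z_w$ its incident edges, give every other letter bin its filler, and put the rest in $G$. The load of $G$ is right because the total size is $\sum_Br(B)-n\delta$. Changing a letter affects two letter bins and $G$, which proves (S2).
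\end{proof}

\begin{lem}\label{lem:periodic}
For each $n$ there is a scheme consisting of two items at level $0$, one copy of a \emph{cell} of items and bins at each level $1,\dots,n$, and one further bin at level $n$. The letter bins of position $i$ lie in cell $i$. The cell and all the numbers are independent of $n$.
\end{lem}

\begin{proof}
Each cell will pass to the next an item of size $4^a$ that names its letter $a$. Put $w_0=0$, and call a pair $ab$ \emph{allowed} if $b\in\Sigma$ and either $a=0$ or $ab$ is an arc of $H$. Since $H$ has no loops, $a\neq b$ in every allowed pair. Let
\[
S=\sum_{a\in\Sigma}4^a,\quad L=2S+1,\quad t_b=(m+1+b)L,\quad \kappa=(2m+2)L,\quad \delta=\kappa+1.
\]
The items of a cell are:
\begin{itemize}
\item for each $a\in\Sigma$, a \emph{signal} of size $4^a$ and its \emph{complement} of size $\kappa-4^a$;
\item for each allowed pair $ab$, a \emph{check} of size $c_{ab}=t_b-(S-4^b+4^a)$;
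\item for each $b\in\Sigma$, a \emph{filler} of size $t_b+\delta$.
\end{itemize}
Let $T$ be their total size. Cell $i$ has letter bins with $r(B_{i,b})=t_b+\delta$, and a bin $G_i$ whose demand brings the total for the cell to $T+\delta$. Level $0$ has a signal of size $4^0$ and its complement. The further bin $F$ has $r(F)=\kappa$.

For (S1), take a $z$-packing. We show by induction on $i$ that $z$ contains exactly one bin $B_{i,w_i}$ of cell $i$, that $w_{i-1}w_i$ is allowed, and that $B_{1,w_1},\dots,B_{i,w_i}$ hold all signals of level at most $i$ except one, of size $4^{w_i}$. The last assertion is true for $i=0$.

If $z$ missed cell $i$, the first $i$ cells would have total load $iT+\delta$. But the items of level at most $i$ total only $iT+\kappa$. So $z$ contains some $B_{i,b}$, and its load is $t_b$.

By induction, only $m+1$ signals are available to this bin: those of level $i$, and one of size $4^{w_{i-1}}$. Their total is at most $2S<L$. Fillers and complements exceed $t_b$. So do any two checks together, since $t_{b'}-L<c_{ab'}<t_{b'}$. The bin therefore holds exactly one check $c_{ab'}$ and some signals. Its load lies strictly between $t_{b'}-L$ and $t_{b'}+L$, which forces $b'=b$.

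The signals in the bin thus sum to $S-4^b+4^a$. If $C$ is the multiset of sizes of the available signals left out, then
\[
4^a+\sum C=4^b+4^{w_{i-1}}.
\]
No power of $4$ occurs more than three times on either side, so the two sides have the same terms. As $a\neq b$, we get $a=w_{i-1}$ and $C=\{4^b\}$. The bin has taken $m$ of the $m+1$ signals. A second bin of $z$ in this cell would need $m$ as well, which is impossible. This completes the induction.

For $\pi_w$, let cell $i$ use its own items, except the signal $4^{w_i}$ and its complement, together with the corresponding pair from level $i-1$. These items total $T$. The bin $B_{i,w_i}$ takes all the signals among them and the check for $w_{i-1}w_i$. The other letter bins take their fillers, and $G_i$ takes the rest. The pair left over from level $n$ fills $F$. Changing letter $i$ affects only $B_{i,w_i}$, $B_{i,w_i'}$, $G_i$, and either $B_{i+1,w_{i+1}}$ and $G_{i+1}$, or $F$. This proves (S2).
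\end{proof}

\subsection{From packings to covers}

We now add two kinds of large item. \emph{Tokens} mark the letters of a word. \emph{Drops} keep a few bins covered while their contents are replaced.

\begin{defi}
Given a scheme, call its items \emph{small}, and put $q=1+\max_Br(B)$ and $p=5q+\delta$. Its \emph{covering system} has the same bins, with $d(B)=r(B)+5q$ for letter bins and $d(B)=r(B)$ otherwise. Its items are:
\begin{itemize}
\item the small items;
\item for each position, at the level of its letter bins, one \emph{token} of size $p$ and $5(m-1)$ \emph{drops} of size $q$;
\item one more token of size $p$, the \emph{spare}, at level $0$.
\end{itemize}
A \emph{standard cover} for $w$ places the small items by $\pi_w$, the token of position $i$ in $B_{i,w_i}$, and five drops of position $i$ in each other $B_{i,a}$. The spare is idle.
\end{defi}

In a standard cover every load equals the demand. So the slack is $p$, and standard covers are tight.

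\begin{prop}\label{prop:covers}
Let $\alpha,\alpha'$ be standard covers for $H$-words $w,w'$. Then $w\sim w'$ if and only if $\alpha\sim\alpha'$. If $k$ moves connect the covers, then at most $2k$ changes connect the words.
\end{prop}

\begin{proof}
$(\Rightarrow)$ Two standard covers for one word differ by a permutation of the drops of each position. To swap drops $y\in B$ and $y'\in B'$, put the spare in $B$, move $y$ to $B'$, move $y'$ to $B$, and withdraw the spare. So these covers are equivalent.

It remains to simulate one change, at position $i$. Let $B=B_{i,w_i}$ and $B'=B_{i,w'_i}$, and let $\mathcal K$ be the set of bins given by (S2). Put the spare in $B'$. This releases the five drops there, and we spread them so that each bin of $\mathcal K$ has at least one of them. Since $q$ exceeds every value of $r$, each bin of $\mathcal K$ is now covered by its tokens and drops alone. Move the small items to their places under $\pi_{w'}$. Then gather the five drops in $B$, move the token of $B$ to $B'$, and withdraw the spare. The result is a standard cover for $w'$.

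$(\Leftarrow)$ Split the moves so that each one places an idle item or makes an item idle. Call a cover a \emph{checkpoint} if some token is idle. By \eqref{eq:slack}, at a checkpoint all other items are assigned and all loads are exact.

Give weight $5$ to a token, $1$ to a drop and $0$ to a small item. An item of weight $j$ has size at least $jq$. So at a checkpoint a letter bin holds weight at most $5$, and any other bin holds weight $0$. The total weight assigned is $5n+5(m-1)n=5mn$, and there are $mn$ letter bins. Each of them therefore holds either one token or five drops, besides small items. If $z$ is the set of the $n$ bins with a token, the small items form a $z$-packing. By (S1), $z$ encodes an $H$-word.

A token is moved only in a step to or from a checkpoint. Between consecutive checkpoints, then, one token is placed and one is withdrawn, and the two words differ in at most one letter. As $\alpha$ and $\alpha'$ are checkpoints, the result follows.
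\end{proof}

\section{Encoding bin covering}

Fix a system $\mathcal S$ with slack $p\geq1$ and levels $0,\dots,h$. By Lemma~\ref{lem:count}, joining up $d+1$ ones takes tensors whose sizes total at least $d$, if a tensor with $s+1$ jumps is given size $s$. This provides items and bins.

To enforce levels we make each item an argument of a par, which confines it to the subproof above that par. Nesting these pars in one formula would make it large and deep. We put them in separate formulae, and let the net do the nesting.

\begin{defi}
Identify an item $y$ with the formula $\bigtn\bot^{s(y)+1}$, and a bin $B$ with $\bigpr1^{d(B)+1}$. The \emph{sockets} $Q_1,\dots,Q_h$ and \emph{frames} $Z_0,\dots,Z_h$ are
\[
Q_i=\bigpr\bigl(1^{p+2},\ \text{items of level }i\bigr),\qquad
Z_i=\bigtn\bigl(\bot^{p+2},\ \text{bins of level }i,\ Q_{i+1}\bigr),
\]
where $Q_{h+1}$ is omitted. The \emph{encoding} of $\mathcal S$ is the sequent
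\[
\itn{\mathcal S}\;=\;Z_0,\dots,Z_h,\ \text{items of level }0,\ 1^{2p+2}.
\]
Its last $2p+2$ ones are called \emph{free}.
\end{defi}

The \emph{jump graph} of a linking has the frames, items and ones as vertices, and the jumps as edges. Contracting each par into its frame does not affect whether a switching graph is a tree. We may therefore regard a switching graph as the jump graph with the following edges added:
\begin{itemize}
\item for each bin of level $i$, an edge from $Z_i$ to a one of that bin;
\item for each socket $Q_i$, an edge from $Z_{i-1}$ to an argument of $Q_i$.
\end{itemize}

\begin{defi}
A \emph{place} is a frame or a bin, where $Z_i$ has level $i$. The \emph{anchor} of a frame is its own vertex, and that of a bin is the set of its ones. A linking is \emph{layered} if:
\begin{enumerate}
\item its jump graph is a forest with exactly one component for each place, called its \emph{zone}, which contains the anchor of that place;
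\item every argument of $Q_i$ lies in the zone of a place of level at least $i$.
\end{enumerate}
For a layered $\ell$, the map $\cov\ell$ sends the items in the zone of a bin to that bin, and leaves the other items idle.
\end{defi}

A zone has the level of its place. Its \emph{surplus} is the total size of its items, less the demand if the place is a bin.

\begin{lem}\label{lem:layered}
Let $\ell$ be layered.
\begin{enumerate}
\item[(a)] $\ell$ is a proof net.
\item[(b)] $\cov\ell$ is a cover. The surpluses are non-negative and sum to $p$. A zone of surplus $e$ has $d(B)+1+e$ ones if it belongs to a bin $B$, and $p+2+e$ ones if it belongs to a frame.
\item[(c)] Each socket $Q_k$ has a one in a zone of level exactly $k$.
\end{enumerate}
\end{lem}

\begin{proof}
(a) In a switching graph, contract each zone to a vertex, and then contract the edges of the bins. What remains has the vertices $0,\dots,h$, with one edge from each $i<h$ to a larger number. This is a tree.

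(b) The numbers of ones are given by Lemma~\ref{lem:count}. The zone of $B$ contains its $d(B)+1$ ones, so its surplus is non-negative. Condition (2) makes $\cov\ell$ respect levels, and the sum is \eqref{eq:slack}.

(c) The zones of level above $k$ contain the ones of every bin of level above $k$, and of every $Q_i$ with $i>k$. By (b) they contain at most $p$ other ones. But $Q_k$ has $p+2$ ones, all at level $k$ or above.
\end{proof}

Call a layered net \emph{tidy} if, for each $i\geq1$, all ones of $Q_i$ lie in the zone of $Z_i$.

\begin{defi}
A net $\ell$ \emph{represents} a tight cover $\alpha$ if it is tidy, $\cov\ell=\alpha$, and the idle item lies in the zone of $Z_0$.
\end{defi}

The cover determines the vertex sets of these zones. A bin has its items and its own ones. For $i\geq1$, the frame $Z_i$ has the ones of $Q_i$. The frame $Z_0$ has the idle item and the free ones. By Lemma~\ref{lem:count} we can wire each zone as a star, so every tight cover is represented. An exchange gives a representative of the opposite sign.

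\subsection{Completeness}

Any rewiring that keeps a zone a tree on the same vertices gives a layered linking, and hence a net. So Proposition~\ref{prop:two} can be applied within any zone that has at least two tensors, reading a frame as $\bigtn\bot^{p+2}$.

Say that an item $y$ \emph{hangs} if $s(y)$ of its jumps go to free ones that receive no other jump. These ones are its \emph{leaves}, and its remaining jump is its \emph{stalk}. In a tidy net, one rewiring of the stalk carries a hanging item and its leaves to any zone whose level is at least that of the item. The result is again tidy.

\begin{lem}\label{lem:hang}
Let $\ell$ be tidy, and suppose that $\cov\ell$ remains a cover when $y$ is made idle. Then $\ell$ is equivalent to a net in which $y$ hangs and the zones have the same vertices.
\end{lem}

\begin{proof}
The zone of $y$ has surplus at least $s(y)$. By tidiness and Lemma~\ref{lem:layered}(b), it has at least $s(y)$ free ones. It also has a second tensor: a frame, or another item covering the bin. Choose $s(y)$ free ones as leaves for $y$. By Lemma~\ref{lem:count} the other tensors and ones of the zone form a star, to which we attach the stalk. Proposition~\ref{prop:two} lets us reach this tree, possibly with two jumps of $y$ exchanged. In either case $y$ hangs.
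\end{proof}

\begin{lem}\label{lem:fibre}
Two nets of the same sign that represent the same tight cover are equivalent.
\end{lem}

\begin{proof}
Let the nets be $\ell$ and $\ell'$, and let $g$ be the idle item. Starting from $\ell$, make $g$ hang. As $g$ has level $0$, it can be carried to every zone.

Visit each zone other than that of $Z_0$ in turn. With $g$ present, the zone has at least two tensors. By Proposition~\ref{prop:two} we can rewire it to the tree it has in $\ell'$ with $g$ hanging from it, up to an exchange of two jumps of $g$. Then carry $g$ back. The visited zone now agrees with $\ell'$.

Finally apply Proposition~\ref{prop:two} to the zone of $Z_0$, whose tensors are $Z_0$ and $g$. We reach either $\ell'$ or an exchange of $\ell'$. The sign excludes the latter.
\end{proof}

\begin{lem}\label{lem:complete}
Let $\ell,\ell'$ have the same sign and represent tight covers $\alpha,\alpha'$. If $\alpha\sim\alpha'$, then $\ell\sim\ell'$.
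\end{lem}

\begin{proof}
Follow the moves from $\alpha$ to $\alpha'$. For each, make the item hang by Lemma~\ref{lem:hang}. Then carry it to the zone of its new bin or, if it becomes idle, to that of the frame of its own level. At the end, bring the idle item to the zone of $Z_0$ in the same way. The resulting net represents $\alpha'$ and has the sign of $\ell$, so Lemma~\ref{lem:fibre} applies.
\end{proof}

\subsection{Soundness}

Not every net for $\itn{\mathcal S}$ need be layered. But rewiring cannot lead out of the layered nets, because each socket has too many ones for the slack to hold together.

\begin{lem}\label{lem:sound}
Let $\ell$ be layered, and let $\ell'$ be obtained from it by one rewiring. Then $\ell'$ is layered, and at most $p$ moves lead from $\cov\ell$ to $\cov{\ell'}$.
\end{lem}

\begin{proof}
Let a jump of the tensor $x$ be redirected from $u$ to $u'$. Deleting the jump splits the zone of some place $X$ into trees $T\ni x$ and $U\ni u$. We have $u'\notin T$, since $\ell'$ has no cycle. If $u'\in U$, all zones keep their vertices and we are done. So let $u'$ lie in the zone of a place $X'\neq X$.

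We first show that the anchor of $X$ lies wholly in $U$. Suppose not. If $X$ is a frame, then all tensors of $U$ are idle items, so $U$ has at most $p+1$ ones. If $X$ is a bin, then it has a one in $T$, and by Lemma~\ref{lem:layered}(b) at most $p$ ones of $U$ do not belong to $X$. In both cases $U$ contains no frame, and every bin and every socket has a one outside $U$. Select these ones. In the resulting switching graph of $\ell'$ no edge leaves $U$, a contradiction.

Hence $\ell'$ satisfies condition (1), with $T$ transferred from the zone of $X$ to that of $X'$. Suppose that condition (2) fails. Then $T$ contains an argument $v$ of some $Q_j$, and $X'$ has level below $j$. Note that $X$ has level at least $j$. For $1\leq k<j$, use Lemma~\ref{lem:layered}(c) to select a one of $Q_k$ in a zone of level $k$ in $\ell$. For $Q_j$, select $v$.

The edges of these $Q_k$ and of the bins connect all the zones of $\ell$ of level below $j$. They give a path from $u'$ to $Z_{j-1}$ that avoids $T$. Continue along the edge of $Q_j$ to $v$, through $T$ to $x$, and along the new jump to $u'$. This is a cycle in a switching graph of $\ell'$, again a contradiction. So $\ell'$ is layered.

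The two covers differ only on the items of $T$. If $X$ is a bin, it is covered without them, so they can be moved one at a time. They can also all be made idle at once, so by \eqref{eq:slack} there are at most $p$ of them.
\end{proof}

\section{Depth two and a fixed formula suffice}

The preceding sections combine into one reduction, which works for either scheme. Given $H$-words $w,w'$ of length $n$, form the covering system $\mathcal S$ and standard covers $\alpha,\alpha'$. Represent them by nets $\ell,\ell'$ made of stars, and apply an exchange to $\ell'$ if the signs differ. By Proposition~\ref{prop:covers} and Lemmas~\ref{lem:complete} and~\ref{lem:sound},
\begin{equation}\label{eq:main}
w\sim w'\quad\Longleftrightarrow\quad\alpha\sim\alpha'\quad\Longleftrightarrow\quad\ell\sim\ell'.
\end{equation}

Proofs for these nets are obtained by decomposing $Z_0,\dots,Z_h$ in turn, from the conclusion upwards. Each bin splits off with its items. Each $\bot$ of the frame splits off with its target and, at the centre of the star of $Z_0$, with the spare and its leaves. The socket receives everything else. In a star, the items are decomposed one after another, splitting off their leaves. All of this, including the sign test, takes logarithmic space. By Proposition~\ref{prop:nets} we have a reduction to MLL proof equivalence.

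\begin{thm}\label{thm:depth}
MLL proof equivalence is PSPACE-complete for unit-only sequents of depth two, and even for those of the form
\[
\bigtn\bot^{a_1},\ \dots,\ \bigtn\bot^{a_k},\ 1^c,\ \bigtn(\bot^e,K^f)\qquad\text{where }K=\bigpr1^b.
\]
Thus on sequents of depth at most $d$ the problem is in polynomial time if $d\leq1$, and PSPACE-complete if $d\geq2$.
\end{thm}

\begin{proof}
Membership in PSPACE and the case $d\leq1$ are from \cite{HH16}. For hardness, use Proposition~\ref{prop:words} and the scheme of Lemma~\ref{lem:flat}. There are no sockets, since $h=0$, so $\itn{\mathcal S}$ has depth two. Its size is polynomial in $n$.

To make the bins identical, raise every demand to $d^*=p+1+\max_Bd(B)$, and place in each bin $B$ a new item of level $0$ and size $d^*-d(B)$. The slack is unchanged. The new items are larger than the slack, so by \eqref{eq:slack} they never move. Hence \eqref{eq:main} still holds, and the encoding has the stated form.
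\end{proof}

\begin{thm}\label{thm:fixed}
There are a unit-only sequent $\Delta$ and a unit-only formula $A$, both of depth three, such that MLL proof equivalence is PSPACE-complete for the sequents $\Delta,A^k$ with $k\in\mathbb N$. Every language decidable in deterministic linear space reduces to this problem in logarithmic space, with $k$ linear in the length of the input.
\end{thm}

\begin{proof}
Use the scheme of Lemma~\ref{lem:periodic}, for which $h=n$ and $p$ is a constant. For $0<i<n$, the frame $Z_i$ consists of the bins of level $i$, the items of level $i+1$, and a fixed number of units. These frames are all copies of one formula $A$. The remainder of the encoding is a sequent $\Delta$ that does not depend on $n$. So $\itn{\mathcal S}=\Delta,A^{n-1}$. The deepest nesting is that of an item in a socket in a frame, which has depth three. The theorem follows from \eqref{eq:main} and Proposition~\ref{prop:words}.
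\end{proof}

\begin{cor}\label{cor:space}
For sequents of size at most $n$:
\begin{enumerate}
\item MLL proof equivalence is decidable in deterministic space $O(n\log n)$, and not in deterministic space $o(n)$;
\item the greatest rewiring distance between two equivalent nets is at least $2^{\Omega(n)}$ and at most $n^n$.
\end{enumerate}
Both lower bounds hold for the sequents $\Delta,A^k$.
\end{cor}

\begin{proof}
There are at most $n^n$ linkings, which bounds the distance. A linking can be stored, and tested against all switchings, in space $O(n\log n)$. Undirected reachability is decidable in space logarithmic in the number of vertices \cite{Rei08}. Applied to the graph of rewirings, this gives the upper bound in (1).

An algorithm in space $o(n)$, composed with the reduction of Theorem~\ref{thm:fixed}, would decide every linear-space language in space $o(n)$. This contradicts the space hierarchy theorem \cite{SHL65}.

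Finally, by Lemma~\ref{lem:sound} and Proposition~\ref{prop:covers}, a series of $t$ rewirings between encoded words yields a series of at most $2pt$ letter changes. As $p$ is constant, Proposition~\ref{prop:words}(2) gives the lower bound in (2).
\end{proof}

Two questions remain open. We do not know whether the two theorems can be combined, that is, whether some fixed finite set of unit-only formulae of depth two already gives a PSPACE-complete problem. Nor do we know on which side the logarithmic gap in Corollary~\ref{cor:space} should be closed.

\end{document}
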